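\documentclass{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\GR}{\mathrm{GR}}
\newcommand{\D}{\Delta}
\newcommand{\lk}{\mathrm{lk}}
\newcommand{\Sym}{\mathrm{Sym}}

\begin{document}

\title{Lehmer's Question and Fibered Knots\\ in a Fixed 3-Manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In any closed oriented $3$-manifold, a monic Alexander polynomial of a null-homologous knot becomes the polynomial of infinitely many fibered hyperbolic knots after multiplication by a power of $t^2-t+1$. It follows that Lehmer's question can be posed for fibered hyperbolic knots in any one manifold with positive first Betti number. These are exactly the manifolds in which the Mahler measures of all monic reciprocal polynomials occur. The question can be posed for fibered hyperbolic knots in $\Sp^3$, or in any other closed oriented $3$-manifold, if monodromies are lifted to four-sheeted covers.
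\end{abstract}

\section{Introduction}\label{intro}

Given a nonzero integral polynomial $f$, multiply the absolute value of its leading coefficient by the moduli of its roots outside the unit circle. The product is the {\it Mahler measure} $M(f)$. In 1933 Lehmer \cite{Leh33} asked whether the values $M(f)>1$ accumulate at $1$. The question is open, and his value $1.17628\ldots$ is still the smallest known; see \cite{CGL26} for recent computations. By a theorem of Smyth \cite{Sm71}, an irreducible polynomial with $1<M(f)<1.3$ is, up to sign, monic and {\it reciprocal}. By the latter we mean that $f$ has even degree $2m$ and $f(t)=t^{2m}f(t^{-1})$.

The Alexander polynomials of fibered knots in $\Sp^3$ are the monic reciprocal polynomials with $f(1)=\pm1$ \cite{Bu66,Mo83}. No way is known to reduce Lehmer's question to this case. Silver and Williams \cite{SW07} avoided the restriction by allowing the ambient manifold to change with the polynomial. Starting from links of Kanenobu \cite{Kan81}, they showed that the question is equivalent to one about fibered hyperbolic knots in the family of all lens spaces $L(n,1)$, $n>0$, with $f$ realized in $L(|f(1)|,1)$. From this they obtained a formulation in terms of growth rates of Lefschetz numbers. Stoimenow \cite{Sto07} stayed in $\Sp^3$ at the cost of a second component, using fibered hyperbolic $2$-component links.

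Here we work with knots in one closed connected oriented $3$-manifold $Y$, chosen in advance. It is known that $Y$ contains fibered hyperbolic knots \cite{So84,CH08}. The problem is to control their polynomials. We prove the following.

\begin{enumerate}
\item If a monic polynomial $\D$ is the Alexander polynomial of some null-homologous knot in $Y$, then for all large $m$ there are infinitely many fibered hyperbolic knots in $Y$ with polynomial $(t^2-t+1)^m\D$ (Theorem \ref{main}).

\item Fibered hyperbolic knots in $Y$ realize the Mahler measures of all monic reciprocal polynomials if and only if $b_1(Y)>0$ (Theorem \ref{dichotomy}). Thus the infinite family of lens spaces can be replaced by $\Sp^1\times\Sp^2$ alone, or by any other single manifold with infinite first homology.

\item For every $Y$, including $\Sp^3$, and every monic reciprocal $f$ without repeated roots, $M(f)$ is the maximum growth rate of the Lefschetz numbers of a four-fold lift of the monodromy of a fibered hyperbolic knot in $Y$ (Theorem \ref{cover} and Corollary \ref{growth}).
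\end{enumerate}

We do not answer Lehmer's question. Nor do we decide whether it is equivalent to its restriction to ordinary Alexander polynomials of knots in $\Sp^3$. The second result shows that no such reduction can preserve Mahler measure. The third shows that this obstruction disappears in covers of degree four.

Section \ref{sec2} describes surgeries that keep a knot fibered, and Section \ref{sec3} contains the matrix algebra needed to use them. The first two results are proved in Section \ref{sec4}. Sections \ref{sec5} and \ref{sec6} treat covers and Lefschetz numbers.

Several tools are borrowed. The calculation of Alexander polynomials from equivariant linking numbers of surgery curves is that of Levine \cite{Lev65} and Rolfsen \cite{Ro76}. Our moves on links are versions of Markov stabilization and of the exchange move of Birman and Menasco \cite{BM92}. The idea of making a monodromy pseudo-Anosov by plumbing along a complicated arc is due to Colin and Honda \cite{CH08}.

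\section{Clasped links}\label{sec2}

Put $R=\Z[t^{\pm1}]$, and let $\doteq$ denote equality up to units of $R$. The {\it degree} of a Laurent polynomial is its highest exponent. We call it {\it monic} if its leading coefficient is $\pm1$, and {\it cyclotomic} if it is a unit times a product of cyclotomic polynomials.

A {\it fibered knot} in $Y$ is a knot $k$ together with a fibration $\theta:Y\setminus k\to\R/\Z$ whose fibers, the {\it pages}, are interiors of Seifert surfaces. If $h:S\to S$ is the monodromy, then the Alexander polynomial $\D(k)$ is the characteristic polynomial of $h_*$ on $H_1(S)$. The cokernel of $h_*-1$ is $H_1(Y)$. A homomorphism $\rho$ from $\pi_1(Y\setminus k)$ to the symmetric group $\Sym_d$ determines a $d$-fold cover of $Y\setminus k$. This cover is the mapping torus of a lift $h^\rho:S^\rho\to S^\rho$ of $h$ to a $d$-fold cover of $S$. We write $\D^\rho(k)$ for the characteristic polynomial of $h^\rho_*$ on $H_1(S^\rho)$.

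For the rest of the section, fix a fibered knot $k_0\subset\Sp^3$. In applications it will be the unknot or the trefoil. Let $X=\Sp^3\setminus k_0$ and $\pi=\pi_1X$, and let $\deg:\pi\to\Z$ be induced by $\theta$. On the universal cover $\tilde X\cong\R^3$, the map $\theta$ lifts to a real-valued function, the {\it height}. An element $g\in\pi$ raises height by $\deg g$.

Let $\ell=\ell_1\cup\cdots\cup\ell_r\subset X$ be an oriented link with integral framings, each component null-homotopic in $X$. Choose lifts $\tilde\ell_i$, and let $\tilde\ell_i^+$ be their push-offs along the framings. The {\it matrix} of $\ell$ is $\Lambda=(\Lambda_{ij})$, where
$$\Lambda_{ij}=\sum_{g\in\pi}\lk(\tilde\ell_i^+,g\tilde\ell_j)\,g\ \in\Z[\pi].$$
It is Hermitian for the involution $g\mapsto g^{-1}$, and its augmentation is the linking matrix of $\ell$ in $\Sp^3$. Given $\rho:\pi\to\Sym_d$, let $\Lambda^\rho$ be the $rd\times rd$ matrix over $R$ in which each $g$ is replaced by $t^{\deg g}$ times the permutation matrix $\rho(g)$.

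Surgery on $\ell$ turns $(\Sp^3,k_0)$ into a pair $(Y,k)$. The framing curves are trivial in $\pi$, so there is a natural surjection $\pi_1(Y\setminus k)\to\pi$. We use it to regard $\deg$ and $\rho$ as homomorphisms on $\pi_1(Y\setminus k)$. The action $(\deg,\rho)$ on $\Z\times\{1,\dots,d\}$ defines covers $X_\infty$ of $X$ and $Z_\infty$ of $Y\setminus k$, whose homology groups are $R$-modules.

\begin{lemma}\label{homology}
The order of $H_1(Z_\infty)$ is $\det\Lambda^\rho$ times the order of $H_1(X_\infty)$.
\end{lemma}

\begin{proof}
The space $X_\infty$ is the product of $\R$ with a surface having no closed component, so $H_2(X_\infty)=0$. If $\ell_\infty$ is the preimage of $\ell$, there is therefore an exact sequence
$$0\to R^{rd}\to H_1(X_\infty\setminus\ell_\infty)\to H_1(X_\infty)\to0,$$
in which $R^{rd}$ is generated by meridians. The lifted framing curves are null-homologous in $X_\infty$, so they lie in $R^{rd}$, and their coordinates are their linking numbers with the components of $\ell_\infty$. By projecting Seifert surfaces from $\tilde X$, we see that these coordinates form the matrix $\Lambda^\rho$. Hence $H_1(Z_\infty)$ is an extension of $H_1(X_\infty)$ by the module that $\Lambda^\rho$ presents. Orders are multiplicative in extensions.
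\end{proof}

A {\it box} is a thin cylinder $D^2\times I\subset X$ whose horizontal disks lie in successive pages. A {\it clasp} is the usual two-crossing tangle in a box, of either handedness: a cap joining two points of the bottom disk is hooked once through a cup joining two points of the top disk.

\begin{definition}
The link $\ell$ is {\it clasped} if there are boxes $B_1,\dots,B_r$, with the intervals $\theta(B_i)$ disjoint, such that $\ell\cap B_i$ is a clasp contained in $\ell_i$, and $\ell$ is transverse to the pages elsewhere.
\end{definition}

In this case $\tilde\ell_i$ has one minimum and one maximum, joined by an {\it ascending} and a {\it descending strand}. If the minimum lies in a lift $\tilde B_i$ of the box, then the maximum lies in $w_i\tilde B_i$ for some $w_i\in\pi$. We call $N_i=\deg w_i\ge1$ the {\it span} of $\ell_i$. If $\deg g\ge N_i$ and $g\ne w_i$, then $g\tilde\ell_i$ can be pushed entirely above $\tilde\ell_i$. Thus
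\begin{equation}\label{top}
\Lambda_{ii}=\pm(w_i+w_i^{-1})+(\text{terms with }|\deg|<N_i),
\end{equation}
and the sign is determined by the handedness of the clasp.

\begin{lemma}\label{fiber}
If $\ell$ is clasped, then $k$ is a fibered knot in $Y$, and
$$\D^\rho(k)\doteq\D^\rho(k_0)\det\Lambda^\rho$$
for every $\rho:\pi\to\Sym_d$.
\end{lemma}

\begin{proof}
Since the framings are integral, the solid torus that replaces a neighborhood of $\ell_i$ can be written as $\Sp^1\times D_i$, where $\partial D_i$ is identified with $\ell_i$ and $\Sp^1\times\{x\}$ is the meridian at $x$. Identify $D_i$ with a round disk so that the height on $\tilde\ell_i$ becomes a linear function. Away from the maxima and minima we can take the meridians to lie in pages, and the linear function then extends $\theta$ without critical points. A level surface is a page, punctured along $\ell$, with a tube $\Sp^1\times(\text{chord})$ joining each pair of punctures that have equal height on some $\tilde\ell_i$. It remains to show that the slab lying over each interval $\theta(B_i)$ is a product.

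Let $G$ be the level surface midway between the minimum and the maximum of the clasp in $B_i$. One of its tubes joins the legs of the cap, and another joins the legs of the cup. The top of the cap projects down to an arc $\alpha$ in the middle disk of $B_i$, and the bottom of the cup projects up to an arc $\beta$. These arcs cross once. Closed up through their respective tubes, they give curves $\hat\alpha,\hat\beta\subset G$ that cross once.

The part of $\Sp^1\times D_i$ that lies above $G$ and next to the cap is a solid torus attached along a longitudinal annulus, so it is only a collar. Hence the part of the slab above $G$ is the exterior of a boundary-parallel arc in a product. In other words, it is $G\times I$ with a $2$-handle attached along $\hat\alpha$. The same holds below $G$, with $\hat\beta$. Read from the bottom up, the slab consists of a $1$-handle with belt circle $\hat\beta$, followed by a $2$-handle with attaching circle $\hat\alpha$. The handles cancel, and the slab is a product.

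Nothing has changed near $k_0$, so $k$ is fibered. The fibration induces the homomorphism $\deg$, since a fiber is a page with tubes. Lemma \ref{homology} now gives the formula.
\end{proof}

The simplest instance is familiar: integral surgery on one component of the Whitehead link makes the other a fibered knot of genus one.

We need two operations on an arbitrary link in $X$. Let $P$ be a point where the link is transverse to the pages. Take a small meridian circle $O$ of $k_0$, transverse to the pages, bounding a disk $D_O$ that misses the link and meets each page in a short arc. Join $P$ to $O$ by an arc $\delta$ in a page, with interior missing the link and $D_O$. In a thin box about $\delta$, the link and $O$ appear as two vertical strands. To {\it add a loop}, replace these strands by a single crossing. To {\it add a clasp}, replace them by a clasp.

A neighborhood of $\delta\cup D_O$ is a ball. It meets the new link in an arc that has a diagram with at most two crossings, and so is unknotted. Hence neither operation changes the isotopy class of the link in $\Sp^3$. We always keep the framing integers unchanged. A loop is {\it free} as long as its ball meets the link in this arc only.

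Read upward, a loop is a detour $\delta O\delta^{-1}$. By choice of $\delta$, it can represent any conjugate of the meridian. Suppose that a loop lies on the component $\ell_i$ of a clasped link. Let $\tilde P_-$ and $\tilde P_+$ be the points of $\tilde\ell_i$ just before and just after the detour. Then $\tilde P_+$ lies just above $\nu\tilde P_-$, for some conjugate $\nu$ of the meridian with $\deg\nu=1$. We call $\nu$ the {\it label} of the loop, and the height of $\tilde P_-$ its {\it height}.

\begin{lemma}\label{move}
Let $\ell$ be a clasped link with a collection of free loops on its ascending strands. Assume that their balls are disjoint, and that their arcs $\delta$ lie in distinct pages missing the clasps. Suppose that one of them lies on $\ell_i$ and has label $\nu$ and height $y$, and that the descending strand of $g\tilde\ell_j$ passes through height $y$.

Then, for either sign, $\ell$ is isotopic in $\Sp^3$ to a clasped link whose matrix is obtained by adding $\pm(1-\nu)g$ to $\Lambda_{ij}$ and its conjugate to $\Lambda_{ji}$. (Both are added if $i=j$.) The clasps, the elements $w_1,\dots,w_r$, and the given free loops with their labels and heights are unchanged.
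\end{lemma}

\begin{proof}
Let $\ell'$ be the link with this loop removed. Give a thin slab about the page of $\delta$ a product structure in which $\ell'$ and the disks $D_O$ of the given loops are vertical.

Level sets in $\tilde X$ are connected. Hence the page through $P_-$ contains a path $\eta$, from $P_-$ to a point $Q$ on the descending strand of $\ell_j$, whose lift at $\tilde P_-$ ends on $g\tilde\ell_j$. A path between distinct interior points of a surface is homotopic rel endpoints to an embedded arc. So we may take $\eta$ embedded. We may also assume that its interior misses $\ell$ and the balls of the given loops, which meet this page only in half-disks at its boundary.

Insert a full twist in the two strands at the ends of $\eta$, in a thin box about $\eta$ just below the crossing of the loop. Insert the opposite twist about the parallel copy of $\eta$ just above that crossing. The loop remains free, so it can be removed by an isotopy in its ball. The two twists then cancel, leaving $\ell'$. Thus the new link is isotopic to $\ell$.

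Each twist is a crossing change. The lower one changes $\lk(\tilde\ell_i,g\tilde\ell_j)$ by $\pm1$. The upper copy of $\eta$, lifted at $\tilde P_+$, ends on $\nu g\tilde\ell_j$, so the upper twist changes $\lk(\tilde\ell_i,\nu g\tilde\ell_j)$ by $\mp1$. Together with the conjugate changes, this accounts for every coefficient except that of $1$ in $\Lambda_{ii}$. That coefficient is determined by the others, since the augmentation is unchanged.
\end{proof}

A symmetric integral matrix {\it presents} $Y$ if it is the linking matrix of a framed link in $\Sp^3$ on which surgery gives $Y$. Every $Y$ has such a presentation, by the Lickorish--Wallace theorem.

\begin{proposition}\label{realize}
Suppose that $A$ presents $Y$. The following holds for all sufficiently large $m$. Let $\Lambda$ be a Hermitian matrix over $R$ such that
\begin{enumerate}
\item $\Lambda(1)=A$;
\item each $\Lambda_{ii}$ is monic, of some degree $N_i\ge m$;
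\item the other entries involve only powers $t^d$ with $|d|<m$.
\end{enumerate}
Then $Y$ contains a fibered knot $k$ with $\D(k)\doteq\det\Lambda$.
\end{proposition}

\begin{proof}
Let $k_0$ be the unknot, so that $\Z[\pi]=R$. By Alexander's theorem, we can arrange the framed link for $A$ as a closed braid about $k_0$. Let $n_i$ be the winding number of its $i$th component, and assume that $m>n_i$ for all $i$.

Add a clasp to each component, with handedness matching the leading coefficient of $\Lambda_{ii}$. The ascending strand of the $i$th component now winds $n_i$ times, and the descending strand winds once. Add loops until both wind $N_i$ times. Do this so that the last loop added to each component lies on the ascending strand immediately above the clasp, and so that these $r$ loops are free, with disjoint balls. We obtain a clasped link $\ell$ with spans $N_i$. Its matrix $\Lambda'$ satisfies $\Lambda'(1)=A$. By Lemma \ref{fiber}, it suffices to change $\Lambda'$ into $\Lambda$ by moves of Lemma \ref{move}.

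After renumbering, choose lifts so that the heights $b_i$ of the minima and $y_i$ of the free loops satisfy
$$b_1<y_1<b_2<y_2<\cdots<b_r<y_r<b_1+1.$$
Up to the thickness of a box, the descending strand of $t^d\tilde\ell_j$ covers the heights from $b_j+d$ to $b_j+N_j+d$. So we may add $\pm(t^d-t^{d+1})$ to the $(i,j)$ entry, and its conjugate to the $(j,i)$ entry, whenever
$$j\le i\ \text{ and }\ -N_j<d\le0,\qquad\text{or}\qquad j>i\ \text{ and }\ -N_j\le d<0.$$

Let $i<j$. Using the free loops on both $\ell_i$ and $\ell_j$, we can add $\pm(t^d-t^{d+1})$ to the $(i,j)$ entry for every $d$ with $-N_j\le d\le N_i-2$. These polynomials generate the group of all polynomials that vanish at $1$ and have exponents in $[-N_j,N_i-1]$. The exponents of $\Lambda_{ij}$ lie in this interval by (3). So do those of $\Lambda'_{ij}$, because for other $d$ the curves $\tilde\ell_i$ and $t^d\tilde\ell_j$ have no height in common. Hence we can add $\Lambda_{ij}-\Lambda'_{ij}$.

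To the $(i,i)$ entry we can add $\pm\bigl(t^d+t^{-d}-t^{d-1}-t^{1-d}\bigr)$ for $1\le d<N_i$. These generate all symmetric Laurent polynomials of degree less than $N_i$ that vanish at $1$. By (\ref{top}), $\Lambda_{ii}-\Lambda'_{ii}$ is such a polynomial.
\end{proof}

\section{Hermitian matrices}\label{sec3}

A Hermitian matrix with monic determinant can be far from the form required in Proposition \ref{realize}, since leading terms may cancel in the determinant. The next lemma removes this difficulty. Write $T^*$ for the conjugate transpose of $T$, and put
$$c=t-1+t^{-1}.$$

\begin{lemma}\label{approx}
Let $W$ be an $r\times r$ Hermitian matrix over $R$ with monic determinant. For all large $m$ there is a Hermitian matrix $\Lambda$ over $R$ that satisfies conditions {\rm(2)} and {\rm(3)} of Proposition \ref{realize}, with
$$\Lambda(1)=W(1),\qquad\det\Lambda=c^{rm}\det W.$$
\end{lemma}

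\begin{proof}
Let $\mathcal N=\Z((t^{-1}))$ be the Novikov ring of integral series with finitely many positive powers of $t$. A sequence in $\mathcal N$ tends to $0$ if its degrees tend to $-\infty$. Monic elements are units, so $R[c^{-1}]\subset\mathcal N$ and $W$ is invertible over $\mathcal N$.

As is well known, $\mathcal N$ is Euclidean: long division either reaches a remainder whose leading coefficient is smaller in absolute value than that of the divisor, or converges to an exact quotient. Therefore, if $D=\mathrm{diag}(\det W,1,\dots,1)$, the matrix $DW^{-1}\in\mathrm{SL}_r(\mathcal N)$ is a finite product of elementary matrices $I+\xi E_{ij}$, with $i\ne j$ and $\xi\in\mathcal N$.

Set
$$z=(t-1)/c,\qquad z_n=\bigl(1-(1-z)^n\bigr)^n\in R[c^{-1}].$$
In $\mathcal N$, the element $1-z=t^{-1}/c$ has degree $-2$, while $z^*=(t^{-1}-1)/c$ has degree $-1$. Hence
$$z_n\to1,\qquad z_n^*\to0,\qquad z_n(1)=0.$$
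Given $\xi\in\mathcal N$, first truncate it to a Laurent polynomial, and then multiply by $z_n$ with $n$ large. This produces $\xi'\in R[c^{-1}]$ with $\xi'(1)=0$, such that $\xi'$ is as close to $\xi$, and $\xi'^*$ as close to $0$, as we wish.

Make this replacement in each elementary factor of $DW^{-1}$. We obtain $T\in\mathrm{SL}_r(R[c^{-1}])$ with $T(1)=I$, with $T$ close to $DW^{-1}$, and with $T^*$ close to $I$. We may therefore assume that every entry of $TWT^*-D$ has negative degree.

For large $m$, the Hermitian matrix $\Lambda=c^mTWT^*$ has entries in $R$. It has the stated determinant, and $\Lambda(1)=W(1)$ because $c(1)=1$. All entries of $\Lambda-c^mD$ have degree less than $m$. This gives (2), and the upper bound on exponents in (3). The lower bound follows from $\Lambda^*=\Lambda$.
\end{proof}

Two symmetric integral matrices are {\it stably congruent} if they become congruent over $\Z$ after block sum with diagonal matrices having entries $\pm1$. A nonsingular symmetric $r\times r$ matrix $A$ determines the {\it linking form} $x^TA^{-1}y\in\Q/\Z$ on $\Z^r/A\Z^r$. We use the theorem of Kneser and Puppe that nonsingular symmetric integral matrices with isomorphic linking forms are stably congruent \cite{KP53,Du77}.

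For an integer $d$, let
$$[d]=\frac{t^d-t^{-d}}{t-t^{-1}}.$$
This Laurent polynomial is symmetric, takes the value $d$ at $t=1$, and is cyclotomic if $d\ne0$.

\begin{lemma}\label{cyclo}
Every nonsingular symmetric integral matrix $A$ is stably congruent to $W(1)$ for some Hermitian matrix $W$ over $R$ with cyclotomic determinant.
\end{lemma}

\begin{proof}
Call $A$ {\it good} if the conclusion holds. Block sums of good matrices are good.

If $A'$ is good and $T$ is a nonsingular integral matrix, then $T^TA'T$ is good. Indeed, we can write $A'\oplus J=W(1)$, where $J$ is diagonal with entries $\pm1$ and $\det W$ is cyclotomic. Write $T=U\,\mathrm{diag}(d_i)\,V$ with $U,V$ unimodular, and put $\hat T=(U\,\mathrm{diag}([d_i])\,V)\oplus I$. Then $\hat T^*W\hat T$ has cyclotomic determinant and takes the value $T^TA'T\oplus J$ at $1$.

A nonzero element of self-linking $0$ can be adjoined to the lattice of $A$, giving an integral lattice with smaller determinant in absolute value. By the last paragraph, we may assume that there is no such element. There is then no element $x$ of order $p^2$, for $p$ prime, since $px$ would have self-linking $0$. Each element of prime order generates an orthogonal summand. So the linking form is an orthogonal sum of forms on groups $\Z/p$, with self-linking $q/p\ne0$ on a generator. By the Kneser--Puppe theorem, it suffices to find one good matrix for each of these.

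We may assume that $0<|q|<p$ and that $p,q$ have opposite parity. The Euclidean algorithm with even quotients gives integers $d_{-1}=0$, $d_0=1$, $d_1,\dots,d_r$ and $a_1,\dots,a_r$ such that
$$d_i+d_{i-2}=2a_id_{i-1},\qquad(d_r,d_{r-1})=\pm(p,q).$$
(The remainders decrease strictly in absolute value because consecutive ones have opposite parity.) The identity $[u+v]+[u-v]=[u](t^v+t^{-v})$, with $u=a_id_{i-1}$, shows that
$$A_i=\frac{[d_i]+[d_{i-2}]}{[d_{i-1}]}$$
is a symmetric Laurent polynomial. Let $W$ be the tridiagonal matrix with diagonal entries $A_1,\dots,A_r$ and adjacent entries $1$. Its leading principal minors are $[d_1],\dots,[d_r]$, so its determinant is cyclotomic. The cokernel of $W(1)$ has order $p$, and the last basis vector has self-linking $d_{r-1}/d_r=q/p$.
\end{proof}

\section{Fibered hyperbolic knots}\label{sec4}

By Thurston's theorem \cite{Th98}, a fibered knot with pseudo-Anosov monodromy is hyperbolic. The homological criterion for a pseudo-Anosov map that is used in \cite{SW07} requires an irreducible polynomial. Our polynomials have cyclotomic factors, so we need a different argument.

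We first note how covers behave under connected sum. Let $k$ and $k_1$ be fibered knots, with $\D(k_1)$ cyclotomic. A $d$-fold cover $\rho$ for $k$ extends to one for $k\#k_1$: attach $d$ copies of the fiber of $k_1$ to $S^\rho$, along the lifts of a boundary arc. The lifted monodromy permutes these copies, acting by the monodromy of $k_1$. All new eigenvalues are roots of unity, and so
\begin{equation}\label{sum}
\D^\rho(k\#k_1)\doteq\D^\rho(k)\cdot(\text{cyclotomic}).
\end{equation}

\begin{lemma}\label{hyp}
For any fibered knot $k\subset Y$, there are infinitely many fibered hyperbolic knots $k'\subset Y$ with $\D(k')\doteq c^2\D(k)$. Given a $d$-fold cover $\rho$ for $k$ with connected fiber, we can arrange that each $k'$ has a $d$-fold cover $\rho'$ with connected fiber and
$$\D^{\rho'}(k')\doteq\D^\rho(k)\cdot(\text{cyclotomic}).$$
\end{lemma}

\begin{proof}
Take the connected sum of $k$ with two trefoils. The fiber $S$ is the boundary sum of the fiber $S_0$ of $k$ and two one-holed tori $T_1,T_2$. The monodromy is $h=h_0h_1\tau_b\tau_a$. Here $h_0$ and $h_1$ are the monodromies on $S_0$ and $T_1$, and $\tau_a,\tau_b$ are Dehn twists about curves $a,b\subset T_2$ that meet once. Extend $\rho$ as above.

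Cut $S$ along a proper arc $e\subset T_2$ that misses $b$ and crosses $a$ once. Shrink the result to a subsurface $\Sigma$ of the interior of $S$. It has two boundary curves $\partial_1,\partial_2$, and its complement is a pair of pants containing $\partial S$. The map $\phi=h_0h_1\tau_b$ is supported in $\Sigma$.

For any homeomorphism $\psi$ supported in $\Sigma$, the curve $\psi(a)$ crosses $e$ once. So $(S,\phi\tau_{\psi(a)})$ is obtained from the open book $(\Sigma,\phi)$ by plumbing a Hopf band. Plumbing does not change the ambient manifold \cite{Sta78}, and the case $\psi=\mathrm{id}$ shows that this manifold is $Y$.

We choose $\psi$ as follows. Let $s$ be the boundary of $T_1$, pushed into the interior of $\Sigma$. Let $s'$ be its image under a power of a pseudo-Anosov map of $\Sigma$. Choose the power so that it preserves the isomorphism class of the cover, and so large that $s$ and $s'$ fill $\Sigma$. Then $\psi=\tau_s\tau_{s'}^{-1}$ is pseudo-Anosov on $\Sigma$ \cite{Th88}. Each of $s,s'$ bounds a one-holed torus over which the cover is trivial. Hence $\psi$ acts trivially on $H_1(S)$, and it has a lift that acts trivially on $H_1(S^\rho)$. The twist $\tau_a$ also lifts. Put $a_n=\psi^n(a)$ and
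$$h_n'=\phi\tau_{a_n}=h\,\tau_a^{-1}\psi^n\tau_a\psi^{-n}.$$
Then $h_n'$ acts on $H_1(S)$ as $h$ does, and a lift of it acts on $H_1(S^\rho)$ as $h^\rho$ does. By (\ref{sum}), the corresponding knots have the required polynomials.

We claim that for each $B>1$ and all large $n$, the map $h_n'$ is pseudo-Anosov with stretch factor at least $B$. This will finish the proof, because a hyperbolic manifold has only finitely many fibrations with a given fiber \cite{Th86}.

Suppose that this fails for some $B$ and infinitely many $n$. Write $i(\,,)$ for geometric intersection number. For each such $n$ there is an essential nonperipheral curve $\gamma\subset S$ for which
$$I(x)=\sum_{j\in\Z}B^{-|j|}\,i\bigl((h_n')^j\gamma,x\bigr)$$
converges for all curves $x$. Indeed, any $\gamma$ will do if $h_n'$ is pseudo-Anosov with stretch factor less than $B$, and otherwise we take $\gamma$ periodic. Shifting the index gives $I((h_n')^{\pm1}x)\le B\,I(x)$.

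We use the inequality $i(\tau_u^{\pm1}x,y)\ge i(u,x)\,i(u,y)-i(x,y)$ of \cite[Proposition 3.4]{FM12}. For $j=1,2$ we have $i(a_n,\partial_j)=1$ and $(h_n')^{-1}\partial_j=\tau_{a_n}^{-1}\partial_j$. Hence
$$B\,I(\partial_j)\ge I(a_n)-I(\partial_j).$$
Since $\phi a_n=h_n'a_n$, we also have $I(\phi a_n)\le B\,I(a_n)$. Therefore
\begin{equation}\label{count}
I(a_n)+I(\phi a_n)\le(1+B)^2\,\frac{I(\partial_1)+I(\partial_2)}2.
\end{equation}

Put all curves in minimal position. The fraction in (\ref{count}) is the weighted number of arcs in which the curves $(h_n')^j\gamma$ meet $\Sigma$. If it is positive, then one of these essential arcs meets $a_n$ and $\phi a_n$ at most $(1+B)^2$ times in all. If it is zero, then $\gamma$ lies in $\Sigma$ and misses both curves. In that case $\gamma$ is not parallel to $\partial_1$ or $\partial_2$, since these meet $a_n$.

Let $\kappa$ be the frontier in $\Sigma$ of a regular neighborhood of $\partial\Sigma\cup(a\cap\Sigma)$. It is isotopic to the boundary of the sum of $S_0$ and $T_1$. If we found an arc above, replace it by a nonperipheral boundary curve of a neighborhood of its union with $\partial\Sigma$; there is one because $\Sigma$ has positive genus. In either case, we obtain essential nonperipheral curves $\eta_n\subset\Sigma$ for which
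$$i(\eta_n,\psi^n\kappa)\quad\text{and}\quad i(\eta_n,\phi\psi^n\kappa)$$
are bounded independently of $n$.

Now we use standard facts about measured foliations \cite{FLP79}. Let $\lambda$ be the stretch factor of $\psi$. Then $\lambda^{-n}\psi^n\kappa$ converges to an invariant foliation $\mathcal F$ of $\psi$. A subsequence of the $\eta_n$, multiplied by bounded scalars, converges to a nonzero measured foliation $\mathcal G$. By continuity, $i(\mathcal G,\mathcal F)=i(\mathcal G,\phi\mathcal F)=0$. Since $\mathcal F$ is arational and uniquely ergodic, $\mathcal G$ is a multiple of both $\mathcal F$ and $\phi\mathcal F$. So $\phi$ fixes the projective class of $\mathcal F$.

With boundary curves regarded as punctures, the stabilizer of this class contains $\langle\psi\rangle$ with finite index \cite{Mc82,Iv92}. Hence $\phi$ is periodic or pseudo-Anosov on $\Sigma$. But $\phi$ is the identity on the pair of pants that $\kappa$ cuts off. It is therefore not pseudo-Anosov, and if it were periodic it would be trivial. Since it acts nontrivially on $H_1(T_1)$, we have a contradiction.
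\end{proof}

Let $K\subset Y$ be any knot that bounds a Seifert surface $F$. Its Alexander polynomial $\D(K,F)$ is the order of the first homology of the infinite cyclic cover of $Y\setminus K$ dual to $F$. The choice of $F$ matters only if $b_1(Y)>0$.

\begin{theorem}\label{main}
Let $Y$ be a closed connected oriented $3$-manifold, and let $\D$ be a monic polynomial. Assume that either
\begin{enumerate}
\item $\D\doteq\D(K,F)$ for some knot $K\subset Y$ with Seifert surface $F$; or
\item $\D\doteq\det W$ for some Hermitian matrix $W$ over $R$ such that $W(1)$ is stably congruent to a matrix presenting $Y$.
\end{enumerate}
Then for every sufficiently large $m$, there are infinitely many fibered hyperbolic knots in $Y$ with Alexander polynomial $(t^2-t+1)^m\D$.
\end{theorem}

\begin{proof}
We first show that (1) implies (2). Present $Y$ by a framed link. Since $F$ is a neighborhood of a graph, we can isotope it off the surgery tori. Then $K$ becomes a knot in $\Sp^3$ having linking number zero with each component of the link, and intersection number with $F$ is linking number with $K$. Unknot $K$ by crossing changes, realized as $\pm1$ surgeries on circles that have linking number zero with it. In this way $(Y,K)$ is obtained from the unknot by integral surgery on a link whose components are null-homotopic in its complement. By Lemma \ref{homology}, the matrix $W$ of this link satisfies (2).

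Assume (2). Blow-ups, handle slides and changes of orientation realize block sums with $(\pm1)$ and all integral congruences. So after adding diagonal entries $\pm1$ to $W$, we may assume that $W(1)$ itself presents $Y$. Lemma \ref{approx} and Proposition \ref{realize} give a fibered knot in $Y$ with polynomial $c^{m_0}\D$, for some $m_0$. Connected sums with trefoils give all larger exponents. Lemma \ref{hyp} completes the proof.
\end{proof}

Let $\mathcal M(Y)$ be the set of Mahler measures of Alexander polynomials of fibered hyperbolic knots in $Y$. Let $\mathcal M$ be the set of Mahler measures of monic reciprocal integral polynomials. Clearly $\mathcal M(Y)\subset\mathcal M$.

\begin{theorem}\label{dichotomy}
Let $f$ be monic and reciprocal. If $b_1(Y)>0$, or if $f(1)=\pm1$, then $Y$ contains infinitely many fibered hyperbolic knots with Alexander polynomial $f\cdot(\text{cyclotomic})$.

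If $b_1(Y)=0$, then $\mathcal M(Y)$ omits infinitely many of the numbers $M(t^2-at+1)$, $a\in\Z$. Hence $\mathcal M(Y)=\mathcal M$ if and only if $b_1(Y)>0$.
\end{theorem}

\begin{proof}
A matrix presenting $Y$ is congruent to $A\oplus0_b$, where $A$ is nonsingular and $b=b_1(Y)$. Let $W_0$ be given by Lemma \ref{cyclo} for $A$. Let $\hat f$ be the symmetric Laurent polynomial obtained by dividing $f$ by a power of $t$, and put $x=t-2+t^{-1}$. Apply Theorem \ref{main} to
$$W=W_0\oplus(x\hat f)\oplus xI_{b-1}\quad\text{if }b>0,\qquad W=W_0\oplus(\hat f)\quad\text{if }b=0.$$
This proves the first assertion.

Now suppose that $H_1(Y)$ has finite order $n$, so that $|\D(k)(1)|=n$ for every fibered knot $k\subset Y$. Choose distinct primes $p,q$ not dividing $n$. Let $a>2$ be any integer with
$$a\equiv2+p\pmod{p^2},\qquad a\equiv-2+q\pmod{q^2},$$
and let $\omega>1$ be a root of $t^2-at+1$. Suppose that $g$ is a monic integral polynomial whose roots, with multiplicities, are invariant under inversion, and that $M(g)=\omega$. It suffices to show that $p$ or $q$ divides $g(1)$.

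We begin with a standard Galois argument (compare \cite{DD04}). Let $u$ and $v$ be the monic factors of $g$ formed from the roots outside and inside the unit circle, respectively. They have the same degree $j$. Also $\eta=u(0)=\pm\omega$, and
$$v(t)=t^ju(t^{-1})/\eta.$$
An automorphism of $\overline\Q$ sends the roots of $u$ to $j$ roots of $g$ whose product has modulus $\omega$ or $\omega^{-1}$. These are the extreme values of such a product, and they are attained only by the roots of $u$ and of $v$. So the automorphism fixes $u$ if it fixes $\omega$, and otherwise it sends $u$ to $v$. It follows that $uv$ is an integral factor of $g$.

The conjugate of $\xi=u(1)/(1+\eta)\in\Q(\omega)$ is $v(1)/(1+\eta^{-1})=\xi$. Thus $\xi$ is a nonzero rational number, and
$$u(1)v(1)=\xi^2\,\frac{(1+\eta)^2}{\eta}=\xi^2(2\pm a).$$
This integer has odd valuation at $p$ or at $q$, and it divides $g(1)$.
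\end{proof}

With Smyth's theorem, this gives:

\begin{corollary}\label{lehmer}
Fix any closed connected oriented $3$-manifold $Y$ with $b_1(Y)>0$. Lehmer's question has an affirmative answer if and only if, for each $\epsilon>0$, some fibered hyperbolic knot $k\subset Y$ has $1<M(\D(k))<1+\epsilon$.
\end{corollary}

\begin{example}
For a framed unknot, the proof of Proposition \ref{realize} applies with $m=2$. Take the framing $0$ and $\Lambda=(x\hat f)$, where $f$ is any nonconstant monic reciprocal polynomial. We find a fibered knot in $\Sp^1\times\Sp^2$ with polynomial $(t-1)^2f$. By Lemma \ref{hyp}, there are infinitely many hyperbolic ones with polynomial $(t-1)^2(t^2-t+1)^2f$.

On the other hand, take $a=4$ in the calculation above. Both $2+a$ and $2-a$ have odd valuation at $2$. So $2+\sqrt3$ is not the Mahler measure of the Alexander polynomial of any fibered knot in $\Sp^3$.
\end{example}

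\begin{remark}
(1) Some extra factor is needed in Theorem \ref{main}. A trivial knot in a homology sphere has polynomial $1$, but only $\Sp^3$ contains a fibered knot of genus $0$.

(2) The proof of Theorem \ref{main} shows that $\mathcal M(Y)$ is exactly the set of numbers $M(\det W)$, where $W$ is as in (2) of that theorem and has monic determinant. By the Kneser--Puppe theorem, this set depends only on $H_1(Y)$ and its torsion linking form. Suppose, for instance, that $Y$ is obtained by $n$-surgery on a knot in a homology sphere, $n\ne0$. The matrices $W=([n/f(1)]\hat f)$ show that $\mathcal M(Y)$ consists of the $M(f)$ for which $f$ is monic and reciprocal and $f(1)$ divides $n$.
\end{remark}

\section{Four-fold covers}\label{sec5}

The obstruction in Theorem \ref{dichotomy} comes from the value of $\D(k)$ at $1$. Double covers of knot complements in $\Sp^3$ do not avoid it, since they are cyclic and have polynomial $\D(k)(t^2)$. Covers of degree four do.

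\begin{theorem}\label{cover}
Let $Y$ be any closed connected oriented $3$-manifold, and let $f$ be monic and reciprocal. There are infinitely many fibered hyperbolic knots $k\subset Y$ having a $4$-fold cover $\rho$ with connected fiber, such that $\D(k)$ is cyclotomic and
$$\D^\rho(k)\doteq f(t^4)^4\cdot(\text{cyclotomic}).$$
\end{theorem}

\begin{proof}
It suffices to find one fibered knot in $\Sp^3$, not necessarily hyperbolic, with such a cover and such polynomials. Indeed, Theorem \ref{dichotomy} with $f=1$ gives a fibered knot in $Y$ with cyclotomic polynomial. We can then form the connected sum and apply (\ref{sum}) and Lemma \ref{hyp}. Multiplying by $t^2-t+1$ if necessary, we may assume that $f$ has degree $2m>0$.

Let $k_0$ be the trefoil, with group $\pi=\langle\mu,\nu\mid\mu\nu\mu=\nu\mu\nu\rangle$ generated by meridians. Define $\rho(\mu)=(1234)$ and $\rho(\nu)=(1243)$. This maps $\pi$ onto $\Sym_4$. It maps $\pi'=\ker(\deg)$ onto the alternating group $A_4$, which is transitive. So the fibers of the covers below are connected.

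We first construct a Hermitian element of $\Z[\pi]$. Let $\sigma\in A_4$ be a $3$-cycle, and let $v_1,v_2,v_3$ be the involutions in $A_4$. Choose $E\in\Z[\pi']$ with
$$\rho(E)=1+(1+\sigma+\sigma^2)v_1-(1+v_1+v_2+v_3).$$
The augmentation of $E$ is $0$. The permutation representation is the sum of the trivial representation and one of dimension $3$. On the latter, $1+v_1+v_2+v_3$ vanishes, while $(1+\sigma+\sigma^2)v_1$ has rank $1$ and trace $-1+0+0$. Hence the $4\times4$ matrix $\rho(E)$ has eigenvalues $0,0,1,1$.

Put $N=8m$, and define
$$\beta=c(\mu^4)^m+\bigl(\hat f(\mu^4)-c(\mu^4)^m\bigr)E,\qquad\lambda=\beta\beta^*.$$
Then $\lambda$ is Hermitian with augmentation $1$. Since $\hat f-c^m$ has degree less than $m$,
$$\lambda=\mu^N+\mu^{-N}+(\text{terms with }|\deg|<N).$$
The element $\mu^4$ acts as the scalar $t^4$, so
\begin{equation}\label{det}
\det\lambda^\rho=\hat f(t^4)^4\,c(t^4)^{4m}.
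\end{equation}
For the trivial cover, the corresponding determinant is $c(t^4)^{2m}$.

Let $w=\mu\nu^4\mu^{N-5}$. It has degree $N$ and $\rho(w)=1$. Both determinants are therefore unchanged if we replace $\lambda$ by
$$\lambda'=\lambda+(w+w^{-1})-(\mu^N+\mu^{-N}).$$

We now realize $\lambda'$ by an unknot with framing $1$. Start with a meridian circle of $k_0$, and add a clasp using a nearby meridian. Read upward from a base point in the clasp, both strands represent $\mu$. Add $N-1$ loops to each strand, just above the clasp, so that both spell the word $w$. Add the two lowest loops of the ascending strand last, so that they are free, with disjoint balls. Their labels are $\nu_1=\mu$ and $\nu_2=\mu\nu\mu^{-1}$. If the minimum of the lifted knot has height $0$, then their heights are slightly more than $0$ and $1$.

The result is a clasped knot $\ell$ that is trivial in $\Sp^3$. Give it framing $1$, and choose the handedness of the clasp so that the sign in (\ref{top}) is positive. Its matrix differs from $\lambda'$ by a Hermitian element of augmentation $0$ whose terms have $|\deg|<N$. Since $\pi$ is torsion-free, this difference is an integral combination of elements $g+g^{-1}-2$ with $|\deg g|<N$.

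Write $g\sim g'$ if $(g+g^{-1})-(g'+g'^{-1})$ is an integral combination of the changes that Lemma \ref{move} allows. This is an equivalence relation, and we must show that $g\sim1$ whenever $|\deg g|<N$. We have $g\sim g^{-1}$, and the two free loops give
$$g\sim\nu_1g\quad(-N<\deg g\le0),\qquad g\sim\nu_2g\quad(1-N<\deg g\le1).$$
By the first relation, it is enough to consider $g$ of degree $0$. For such $g$,
$$g\sim\nu_2g\sim\nu_1^{-1}\nu_2g,\qquad g\sim\nu_1^{-1}g\sim\nu_2\nu_1^{-1}g.$$
The pair $\nu_1,\nu_2$ is conjugate to $\mu,\nu$, so $\nu_1^{-1}\nu_2$ and $\nu_2\nu_1^{-1}$ are the usual free generators of the commutator subgroup $\pi'$. Hence $g\sim1$.

We have found a clasped unknot with framing $1$ and matrix $(\lambda')$. Surgery on it gives $\Sp^3$. By Lemma \ref{fiber}, the trefoil becomes a fibered knot $k$ with
$$\D(k)\doteq c(t)\,c(t^4)^{2m},\qquad\D^\rho(k)\doteq\D^\rho(k_0)\det\lambda^\rho.$$
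The monodromy of the trefoil is freely isotopic to a periodic map, so $\D^\rho(k_0)$ is cyclotomic. Equation (\ref{det}) completes the proof.
\end{proof}

\section{Lefschetz numbers}\label{sec6}

We recall the growth rates used in \cite{SW07}. For a sequence $\mathbf a=\{a_n\}$, put $\GR^{(0)}(\mathbf a)=1$ and
$$\GR^{(j)}(\mathbf a)=\limsup_{n\to\infty}\bigl|\det(a_{n+p+q})_{0\le p,q<j}\bigr|^{1/n}.$$
If $\mathbf a$ is linearly recurrent, then $\max_j\GR^{(j)}(\mathbf a)$ is the Mahler measure of its minimal polynomial. This consequence of a theorem of Hadamard is Proposition 2.2 of \cite{SW07}.

Let $h$ be a homeomorphism of a compact connected orientable surface with nonempty boundary. The Lefschetz numbers of its iterates are $L_n=1-\mathrm{tr}\,h_*^n$. Their maximum growth rate
$$G(h)=\max_j\GR^{(j)}(\{L_n\})$$
is therefore the product of the moduli of the {\it distinct} eigenvalues of $h_*$ outside the unit circle. In particular, it does not detect the fourth power in Theorem \ref{cover}.

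\begin{corollary}\label{growth}
Fix a closed connected oriented $3$-manifold $Y$. Let $\mathcal H$ be either of the following families of pseudo-Anosov homeomorphisms:
\begin{enumerate}
\item the monodromies of fibered hyperbolic knots in $Y$, provided that $b_1(Y)>0$;
\item the lifts of monodromies of fibered hyperbolic knots in $Y$ to connected $4$-fold covers of the fiber, with no condition on $Y$.
\end{enumerate}
For every monic reciprocal $f$ without repeated roots, some $h\in\mathcal H$ has $G(h)=M(f)$. Hence Lehmer's question has an affirmative answer if and only if the values $G(h)>1$, $h\in\mathcal H$, accumulate at $1$.
\end{corollary}

\begin{proof}
In case (1), use Theorem \ref{dichotomy}. In case (2), use Theorem \ref{cover}. A lift of a pseudo-Anosov map is pseudo-Anosov, and $f(t^4)$ has no repeated roots and has Mahler measure $M(f)$. The last assertion follows from Smyth's theorem and the fact that every $G(h)$ is the Mahler measure of an integral polynomial.
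\end{proof}

In case (1), the first assertion fails whenever $b_1(Y)=0$. To see this, apply the last part of the proof of Theorem \ref{dichotomy} to the product $g$ of the distinct irreducible factors of $\D(k)$. For $Y=\Sp^3$, one degree of cover remains undecided.

\begin{question}
Does Corollary \ref{growth}(2) hold for $Y=\Sp^3$ with $3$-fold covers in place of $4$-fold covers?
\end{question}

\end{document}
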